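\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\acts}{\curvearrowright}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\am}{\dim_{\mathrm{am}}}
\newcommand{\tow}{\dim_{\mathrm{tow}}}
\newcommand{\Pfs}{\mathcal{P}_{fs}(\Gamma)}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\dad}{DAD}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\cd}{cd}

\begin{document}
\title{Rigidity up to One for the Amenability Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract:} The amenability dimension, or equivariant asymptotic dimension, of a free action of a torsion-free group $\Gamma$ on a compact metric space can be finite and still exceed the dynamic asymptotic dimension. We prove this, and show that the excess is at most the geometric dimension $\gd\Gamma$, whatever the space. For a class of groups including free abelian, hyperbolic and right-angled Artin groups, the amenability dimension is either infinite or at most $\gd\Gamma+1$, and this is sharp. For a free minimal $\Z^k$-action on a finite-dimensional space it is $k+1$ if the space has finitely many components, and $k$ otherwise.

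\section{Introduction}

The amenability dimension of an action $\Gamma\acts X$ counts the atoms needed in an almost equivariant family of probability measures on $\Gamma$. It originates in work of Bartels, L\"uck and Reich on the Farrell--Jones conjecture \cite{BLR}, and was developed in \cite{GWY,SWZ} and, as equivariant asymptotic dimension, in \cite{Saw17}. For free actions on compact metric spaces it lies between the dynamic asymptotic dimension and the tower dimension:
\begin{equation}\label{chain}
\asdim\Gamma\leq\dad\leq\am\leq\tow\leq(\dad+1)(\dim X+1)-1
\end{equation}
(see \cite{GWY} and \cite[Theorem 5.14]{Kerr}). Pilgrim \cite{Pil} proved that the first inequality is an equality whenever $\dad$ and $\dim X$ are finite; the Borel counterpart is in \cite{CJMST}. This leaves open whether $\am$ is just as rigid and, if it is not, whether it really grows with $\dim X$, as the upper bounds in \cite{Bar,Kerr,SWZ} do. Sawicki poses the problem of improving the upper bounds on $\am$ in \cite[Section 8]{Saw19}, next to the question of Willett which prompted the work on the $\dad$. Even for free $\Z^k$-actions, the best estimate we know of is $k\leq\am\leq(k+1)(\dim X+1)-1$, which comes from \eqref{chain} and \cite{Pil}.

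We answer both questions in the negative for torsion-free groups. In the following statements $X$ may be infinite-dimensional.
\begin{itemize}
\item If $\Gamma$ is non-trivial, amenable and has a finite classifying space, and $X$ is connected, then $\am\geq\cd\Gamma+1$ (Proposition \ref{lower}).
\item For every $\Gamma$, we have $\am\leq\dad+\gd\Gamma$ (Theorem \ref{general}).
\item If $\Gamma$ is combable and has finite Assouad--Nagata dimension, and $\dad<\infty$, then $\am\leq\gd\Gamma+1$ (Theorem \ref{main}).
\end{itemize}
The upper bounds follow the strategy of \cite{Pil}, which turns an arbitrary finite bound into a sharp one by importing covers from $\Gamma$ and then dealing with a boundary. The new ingredient is to choose a boundary which contains no arcs.

So, unlike the $\dad$, the amenability dimension detects the topology of a finite-dimensional space, but it detects very little of it. For free minimal $\Z^k$-actions it records only whether the number of components is finite (Corollary \ref{abelian}). An irrational rotation of the circle has $\dad=1$ and $\am=2$, and so does every minimal homeomorphism of a closed connected manifold of positive dimension.

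These invariants are used to estimate the nuclear dimension of crossed products, and our results carry over to two of their relatives. Rokhlin dimension is at most amenability dimension \cite{SWZ}, so it is at most $k+1$ for free $\Z^k$-actions on finite-dimensional spaces, where \cite{Sza} gives $2^k(\dim X+1)-1$. We also obtain a bound for the tower dimension which does not involve $\dim X$ (Corollary \ref{tower}).

\section{Preliminaries}

In what follows $\Gamma$ is a non-trivial, countable, torsion-free group, acting freely by homeomorphisms on a non-empty compact metric space $X$. (With torsion the definitions in the literature no longer agree, and some of them meet obstructions of Borsuk--Ulam type.) Let $\Pfs$ be the set of finite symmetric subsets of $\Gamma$ containing $e$. The group acts on $\ell^1(\Gamma)$ by left translation, and $\Delta_n(\Gamma)\subset\ell^1(\Gamma)$ is the set of probability measures with at most $n+1$ atoms. Open $\delta$-neighborhoods are written $N_\delta(\cdot)$.

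\begin{definition}
Let $F\in\Pfs$. An $F$-chain is a sequence $x_0,\ldots,x_p$ in $X$ with $x_{i+1}\in Fx_i$. The $F$-components of $A\subset X$ are the classes of points joined by $F$-chains in $A$. We call $A$ \emph{$F$-small}, with bound $S\in\Pfs$, if the $F$-component of each $x\in A$ lies in $Sx$. The dimension $\dad(\Gamma\acts X)$ is the least $d$ such that, for every $F$, there is a cover of $X$ by $d+1$ open $F$-small sets.
\end{definition}

\begin{definition}
A map $\varphi$ from $A\subset X$ to $\ell^1(\Gamma)$ is \emph{$(F,\epsilon)$-equivariant} if $\|\varphi(fx)-f\varphi(x)\|\leq\epsilon$ whenever $f\in F$ and $x,fx\in A$. The \emph{amenability dimension} $\am(\Gamma\acts X)$ is the least $n$ such that, for all $F\in\Pfs$ and $\epsilon>0$, there is a continuous $(F,\epsilon)$-equivariant map $X\to\Delta_n(\Gamma)$ \cite[Definition 5.1]{Kerr}.
\end{definition}

Either dimension is $\infty$ if no integer qualifies. The amenability dimension does not increase on passing to a subgroup $\Lambda$ and a closed $\Lambda$-invariant subset, since measures can be pushed forward along a $\Lambda$-equivariant map $\Gamma\to\Lambda$.

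\begin{definition}
A set $A\subset X$ is \emph{$F$-labelled} if it carries a locally constant map $\lambda:A\to\Gamma$ such that $\lambda(fx)=f\lambda(x)$ whenever $f\in F$ and $x,fx\in A$.
\end{definition}

A labelling amounts to a continuous choice of a base point $\lambda(x)^{-1}x$ for each $F$-component. Suppose $A$ is open and $F$-labelled, and $u:X\to[0,1]$ is continuous and vanishes off $A$. Then $\xi(x)=u(x)\delta_{\lambda(x)}$, extended by zero, is a continuous map $X\to\ell^1(\Gamma)$, and
\begin{equation}\label{defect}
\|\xi(fx)-f\xi(x)\|=|u(fx)-u(x)|\qquad(f\in F).
\end{equation}
Indeed, either the two labels match or one of the two coefficients is zero.

\begin{notation}\label{rips}
We write $\cd\Gamma$ for the cohomological dimension and $\gd\Gamma$ for the least dimension of a $K(\Gamma,1)$, which can be taken simplicial. These agree except possibly when $\cd\Gamma=2$ \cite[Chapter VIII]{Bro}. The group is of type $\mathrm F$ if it has a finite $K(\Gamma,1)$. If $E$ is the universal cover of a simplicial $K(\Gamma,1)$, we fix an equivariant map $a$ from its vertices to $\Gamma$ and extend it affinely to $a:E\to\Delta_{\dim E}(\Gamma)$.

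When $\Gamma$ is finitely generated we fix a word length $|\cdot|$, with balls $B_r$ about $e$ and metric $d(\gamma,\gamma')=|\gamma^{-1}\gamma'|$. The Rips complex $P_R\subset\ell^1(\Gamma)$ consists of the probability measures whose support has diameter at most $R$. As $\Gamma$ is torsion-free, it acts freely on its non-empty finite subsets, hence on the simplices of $P_R$. Induction over skeleta therefore gives a continuous equivariant map from $P_R$ to any contractible $\Gamma$-complex. In particular, if $g=\gd\Gamma$ is finite there is a continuous equivariant map $\pi:P_R\to\Delta_g(\Gamma)$. It is uniformly continuous, because two points of $P_R$ at distance less than $2$ share an atom, and so can be translated together into the compact set of points supported in $B_R$.
\end{notation}

The next lemma collects three ways of enlarging a set. For small sets, part (iii) is taken from \cite[Section 2]{Pil}.

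\begin{lemma}\label{enlarge}
Let $F,G\in\Pfs$.
\begin{description}
\item[(i)] If an open set $A$ is $GFG$-small, then $GA$ is $F$-small. If it is $GFG$-labelled, then $GA$ is $F$-labelled by $\lambda(\gamma x)=\gamma\lambda(x)$, for $\gamma\in G$ and $x\in A$.
\item[(ii)] If $C\subset A$ with $C$ closed and $A$ open, and $m\geq1$, there is a continuous $u:X\to[0,1]$ which equals $1$ on $C$, has compact support in $F^mA$, and satisfies $|u(fx)-u(x)|\leq1/m$ for $f\in F$.
\item[(iii)] A closed $F$-small set has an open $F$-small neighborhood. A closed $F$-labelled set has an open $F$-labelled neighborhood.
\end{description}
\end{lemma}

\begin{proof}
For (i), suppose $f\gamma x=\gamma'x'$ with $f\in F$, $\gamma,\gamma'\in G$ and $x,x'\in A$. Then $x'=\gamma'^{-1}f\gamma x$ and $\gamma'^{-1}f\gamma\in GFG$. Thus a bound $S$ for $A$ gives the bound $GSG$ for $GA$. In the labelled case we get $\gamma'\lambda(x')=f\gamma\lambda(x)$, so the extension is well defined (take $f=e$) and is a labelling.

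For (ii), take $v:X\to[0,1]$ continuous, equal to $1$ on $C$ and compactly supported in $A$. Put $u(x)=\max\{v(\gamma x)-p/m: 0\leq p\leq m,\ \gamma\in F^p\}$.

For (iii), let $C$ be closed and $F$-small with bound $S$. Suppose each $N_{1/p}(C)$ contains an $F$-chain which starts at some $x$ and leaves $Sx$. A shortest such chain has at most $|S|$ steps, so along a subsequence the same steps are used and the starting points converge. By freeness the limit is an $F$-chain in $C$ violating the bound $S$, which is absurd. If instead $C$ is closed and labelled, it is a finite union of compact sets $C_\gamma=\lambda^{-1}(\gamma)$ with $fC_\gamma\cap C_{\gamma'}=\emptyset$ for $f\in F$ and $\gamma'\neq f\gamma$. These finitely many conditions persist for small neighborhoods of the $C_\gamma$.
\end{proof}

We will use the following version of the standard passage between maps and covers (compare \cite[Section 4]{GWY}).

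\begin{lemma}\label{covers}
\begin{description}
\item[(i)] Let $\epsilon=\frac{1}{2(n+1)^2}$. If $A\subset X$ has a continuous $(F,\epsilon)$-equivariant map to $\Delta_n(\Gamma)$, then $A$ is a union of $n+1$ relatively open $F$-labelled sets.
\item[(ii)] We have $\am(\Gamma\acts X)\leq n$ if and only if, for every $F$, there is a cover of $X$ by $n+1$ open $F$-labelled sets. In that case, given $S\in\Pfs$, the cover can be chosen so that every set $Sx$ lies in one of its members. Also, each map in the definition of $\am$ can be chosen with all its values supported in one finite set.
\end{description}
\end{lemma}

\begin{proof}
For (i), let $w_1(x)\geq\cdots\geq w_{n+2}(x)=0$ be the largest weights of the measure assigned to $x$. Since $w_1\geq1/(n+1)$, the sets $U_j=\{w_j-w_{j+1}>\epsilon\}$, $1\leq j\leq n+1$, cover $A$. For $x\in U_j$, the set $M(x)$ of the $j$ heaviest atoms is unchanged by a perturbation of norm at most $\epsilon$. Hence $M$ is locally constant, and $M(fx)=fM(x)$ when $f\in F$ and $x,fx\in U_j$. Compose $M$ with an equivariant map from the free $\Gamma$-set of non-empty finite subsets of $\Gamma$ to $\Gamma$.

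This proves one direction of (ii). The statement about $S$ follows by applying Lemma \ref{enlarge}(i) to a cover by $SFS$-labelled sets. Conversely, let $V_0,\ldots,V_n$ be an open cover by $F^{2m+1}$-labelled sets, and shrink it to a closed cover. Lemma \ref{enlarge} gives $F$-labellings $\lambda_i$ of $F^mV_i$ and functions $u_i$ with $\max_iu_i=1$. By \eqref{defect}, the normalization of $\sum_iu_i\delta_{\lambda_i}$ is $(F,2(n+1)/m)$-equivariant. Each $\lambda_i$ takes finitely many values on the support of $u_i$.
\end{proof}

The gap between $\dad$ and $\am$ is thus the gap between small sets and labelled sets. In \eqref{chain} it is controlled by $\dim X$, but the group controls it as well.

\begin{lemma}\label{base}
If $g=\gd\Gamma$ is finite, every closed $F$-small set $C$ is covered by $g+1$ open $F$-labelled sets. Consequently $\am+1\leq(\dad+1)(g+1)$.
\end{lemma}

\begin{proof}
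Let $S$ be a bound for $C$. For $s\in S$, let $C_s$ be the set of $x\in C$ whose $F$-component contains $sx$. It is closed, since chains with at most $|S|$ steps suffice. So for closed $V\subset C$, the union $[V]=\bigcup_ss(V\cap C_s)$ of the components meeting $V$ is closed. By freeness, $C$ is a union of closed sets $V_1,\ldots,V_p$ with $sV_l\cap V_l=\emptyset$ for $s\in S\setminus\{e\}$. Each $V_l$ meets each component at most once.

Take $E$ as in Notation \ref{rips}, of dimension $g$. We build a continuous $\psi:C\to E$ with $\psi(sx)=s\psi(x)$ for $x\in C_s$. Suppose it has been defined on $C'=[V_1]\cup\cdots\cup[V_{l-1}]$. Since $E$ is a contractible simplicial complex, $\psi|_{C'\cap V_l}$ extends over $V_l$. Put $\psi(sx)=s\psi(x)$ for $x\in V_l\cap C_s$. This is well defined, agrees with the old map on $C'$, and is continuous on each of finitely many closed sets covering $C'\cup[V_l]$. This completes the construction.

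Now $a\circ\psi:C\to\Delta_g(\Gamma)$ is $(F,0)$-equivariant. Apply Lemma \ref{covers}(i), shrink the resulting cover of $C$ to a closed one, and use Lemma \ref{enlarge}(iii). The last assertion follows from Lemma \ref{covers}(ii).
\end{proof}

We end this section with the lower bounds.

\begin{proposition}\label{lower}
Let $\Gamma$ be of type $\mathrm F$. Then $\am(\Gamma\acts X)\geq\cd\Gamma$. If $\Gamma$ is amenable and $X$ is connected, then $\am(\Gamma\acts X)\geq\cd\Gamma+1$.
\end{proposition}

\begin{proof}
Put $n=\cd\Gamma\geq1$, and let $E$ be the universal cover of a finite simplicial $K(\Gamma,1)$. Then $H^n_c(E;\Z)\cong H^n(\Gamma;\Z\Gamma)\neq0$ \cite[Sections VIII.6--7]{Bro}. Let $F\in\Pfs$ contain some $s\neq e$, and contain $a(v)^{-1}a(v')$ for all adjacent vertices $v,v'$. Fix $\epsilon>0$ with $(2n+6)\epsilon<1/(n+1)$.

Suppose $\am(\Gamma\acts X)=q\leq n$. Take a continuous $(F,\epsilon)$-equivariant map $\varphi:X\to\Delta_q(\Gamma)$ with values supported in a finite set $S$, and put $\theta_x(\gamma)=\gamma\varphi(\gamma^{-1}x)$. This measure is supported in $\gamma S$, and
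\[
\theta_{\gamma'x}(\gamma'\gamma)=\gamma'\theta_x(\gamma),\qquad\|\theta_x(\gamma f)-\theta_x(\gamma)\|\leq\epsilon\quad(f\in F).
\]
Extend $v\mapsto\theta_x(a(v))$ affinely over $E$. At a point $z$ of a simplex with vertex $v$, we get a measure within $\epsilon$ of $\theta_x(a(v))\in\Delta_q(\Gamma)$. Subtract its $(q+2)$-th largest weight from all its weights and take the positive part. This removes mass at most $(q+2)\epsilon$. After normalizing we obtain $\Phi_x(z)\in\Delta_q(\Gamma)$, supported in $a(v)FS$, with
\begin{equation}\label{close}
\|\Phi_x(z)-\theta_x(a(v))\|\leq(2n+5)\epsilon.
\end{equation}
Thus $\Phi_x$ maps $E$ to the $q$-skeleton $K$ of some $P_R$. It is jointly continuous in $(x,z)$ and satisfies $\Phi_{\gamma x}(\gamma z)=\gamma\Phi_x(z)$. The preimage of a compact set lies in a compact set independent of $x$.

Composing $\Phi_x$ with an equivariant map $K\to E$ gives a map at bounded distance from the identity. It is properly homotopic to the identity, because $E$ is finite-dimensional and uniformly contractible. Hence $\Phi_x^*:H^n_c(K;\Z)\to H^n_c(E;\Z)$ is onto. This forces $q=n$ and proves the first claim.

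Now let $X$ be connected, and fix $x_0\in X$. The group $H^n_c(K;\Z)$ is generated by the classes $[\sigma]$ dual to oriented $n$-simplices, so $\Phi_{x_0}^*[\sigma]\neq0$ for some $\sigma$. The class $\Phi_x^*[\sigma]$ is the pullback of the generator under the map $E^+\to\sigma/\partial\sigma$ which $\Phi_x$ induces on the one-point compactification. This map to a sphere depends continuously on $x$ in the uniform topology. So $\Phi_x^*[\sigma]$ is locally constant in $x$, and hence constant. By equivariance, $\Phi_{x_0}^*[\gamma\sigma]\neq0$ for \emph{every} $\gamma\in\Gamma$.

The image of $\Phi_{x_0}$ therefore contains the barycenter of each $\gamma\sigma$. By \eqref{close} there is $b_\gamma\in\Gamma$ such that $\theta_{x_0}(b_\gamma)$ and $\theta_{x_0}(b_\gamma s)$ are both at distance less than $1/(n+1)$ from this barycenter. The simplices $\gamma\sigma$ are distinct, so their barycenters are at least $2/(n+1)$ apart. It follows that the elements $b_\gamma$ and $b_\gamma s$, for $\gamma\in\Gamma$, are all distinct. Moreover $b_\gamma S$ contains a vertex of $\gamma\sigma$, so there is a finite set $D$ with $b_\gamma,b_\gamma s\in\gamma D$ for all $\gamma$. Then $|AD|\geq2|A|$ for every finite $A\subset\Gamma$, and $\Gamma$ is not amenable.
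\end{proof}

\section{Sharp Bounds for the Amenability Dimension}

Here is the idea behind the upper bounds. In \cite{Pil}, a cover witnessing some finite dimension is used to cut $X$ into pieces on which the action looks like $\Gamma$. Good covers of $\Gamma$ are copied onto these pieces. What remains is a boundary, which is handled by induction on its topological dimension, and a union lemma merges the covers at no cost. That last step does not respect labels, as Proposition \ref{lower} confirms. So we will pay one labelled set each time we pass to a boundary, and we need boundaries which are simpler in a sense that does not refer to $\dim X$.

There are two ways to find them. The first works for all groups and lowers the dynamic dimension by one at each step, until Lemma \ref{base} applies. The second takes a single step. Copying covers from $\Gamma$ gives an almost equivariant map whose values are spread over a distance of order $\rho$, and which moves at speed $1/\rho$ along orbits. Taking barycenters concentrates the values, but brings the speed back up to order $1$. However, a path confined to a very crooked boundary needs a long time to get anywhere, and so near such a boundary the map can be slowed down as much as we wish. This gives an almost equivariant map from a neighborhood of the boundary to a \emph{fixed} Rips complex, and from there to $\Delta_{\gd\Gamma}(\Gamma)$.

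\begin{lemma}\label{drop}
Suppose $\am(\Gamma\acts X)\leq N<\infty$, and put $m=3N+4$. Let $j\geq1$, and let $W\subset X$ be closed and covered by $j+1$ open $F^{2m+1}$-small sets. Then there is an open $F$-labelled set $U$ such that $W\setminus U$ is covered by $j$ open $F$-small sets.
\end{lemma}

\begin{proof}
Call the given sets $A_0,\ldots,A_j$, and let $S$ be a bound for $A_j$. Apply Lemma \ref{enlarge}(ii) to $W\setminus A_j\subset\bigcup_{i<j}A_i$ and multiply by $m$. We get a continuous $t:X\to[0,m]$ which equals $m$ on $W\setminus A_j$, has compact support in $\bigcup_{i<j}F^mA_i$, and changes by at most $1$ along an $F$-step. Choose open $F$-labelled sets $U_0,\ldots,U_N$ such that every $Sx$ lies in one of them, and put
\[
U=\bigcup_{l=0}^N\{x\in U_l:3l+1<t(x)<3l+3\}.
\]
No $F$-step joins two different terms of this union, so $U$ is $F$-labelled.

Let $x\in W\setminus U$ have $t(x)=0$, and choose $l$ with $Sx\subset U_l$. We claim that an $F$-chain in $W\setminus U$ starting at $x$ stays in $A_j\cap\{t\leq3l+1\}$. If it has done so up to some point, the next point $y$ has $t(y)\leq3l+2<m$. So $y\in A_j$, and hence $y\in Sx\subset U_l$. As $y\notin U$, we get $t(y)\leq3l+1$. This proves the claim, and shows that the $F$-component of $x$ in $W\setminus U$ lies in $Sx$.

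Write the intersection of $W\setminus U$ with the support of $t$ as a union of closed sets $C_i\subset F^mA_i$, $i<j$. These are $F$-small by Lemma \ref{enlarge}(i). Add the closed set $\{x\in W\setminus U:t(x)=0\}$ to $C_0$. It stays $F$-small, since each new component either contains a point where $t=0$ or is a component of the old set. Finish with Lemma \ref{enlarge}(iii).
\end{proof}

\begin{theorem}\label{general}
For every free action of a countable torsion-free group on a compact metric space,
\[
\am(\Gamma\acts X)\leq\dad(\Gamma\acts X)+\gd\Gamma.
\]
\end{theorem}

\begin{proof}
We may assume that $d=\dad(\Gamma\acts X)$ and $g=\gd\Gamma$ are finite. Then $\am(\Gamma\acts X)$ is finite by Lemma \ref{base}, so Lemma \ref{drop} applies, with an $m$ independent of the scale. Given $F$, cover $X$ by $d+1$ open $F^{(2m+1)^d}$-small sets and apply that lemma $d$ times. This removes $d$ open $F$-labelled sets and leaves a closed $F$-small set, which Lemma \ref{base} covers by $g+1$ more.
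\end{proof}

The second argument needs two standard hypotheses on the group (see \cite{Eps} and \cite{LS}).

\begin{definition}
A finitely generated group $\Gamma$ is \emph{combable} if there are an integer $L\geq1$ and paths $\sigma_\gamma:\{0,1,2,\ldots\}\to\Gamma$, for $\gamma\in\Gamma$, such that $\sigma_\gamma(0)=e$, $\sigma_\gamma(t)=\gamma$ for $t\geq L|\gamma|$, and
\[
d(\sigma_\gamma(t),\sigma_\gamma(t+1))\leq1,\qquad d(\sigma_\gamma(t),\sigma_{\gamma'}(t))\leq L\,d(\gamma,\gamma').
\]
It has \emph{finite Assouad--Nagata dimension} if there are integers $k$ and $C_0$ such that, for every $r\geq1$, it is covered by $k+1$ families of sets of diameter at most $C_0r$, distinct members of one family being more than $r$ apart.
\end{definition}

\begin{remark}
Automatic groups and CAT(0) groups are combable \cite{Eps,BH}. Both hypotheses hold for $\Z^k$, hyperbolic groups \cite{BDS}, uniform lattices in connected semisimple Lie groups with finite center \cite{LS}, Coxeter groups and right-angled Artin groups \cite{DrJ,DaJ}, and mapping class groups \cite{Mos,Hum}. They pass to subgroups of finite index, in particular to torsion-free ones.
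\end{remark}

First we copy covers of $\Gamma$ onto $X$, as in \cite{Pil}. The purpose here is to make the labels short.

\begin{lemma}\label{short}
Suppose $\Gamma$ has finite Assouad--Nagata dimension and $\am(\Gamma\acts X)<\infty$. There are integers $n$ and $C$ such that, for every integer $\rho\geq1$, $X$ is covered by $n$ open $B_{3\rho}$-labelled sets with labels in $B_{C\rho}$.
\end{lemma}

\begin{proof}
Take $k+1$ families as in the definition, with $r=3\rho$, for the right-invariant metric $|\gamma'\gamma^{-1}|$ (inversion is an isometry between this metric and $d$). Pick a point $\gamma_D$ in each member $D$. Let $U$ be open and $B_{3\rho}$-labelled by $\lambda$, and let $V$ be the set of $x\in U$ whose label lies in a member $D$ of one given family. A $B_{3\rho}$-step within $V$ does not change $D$. So $x\mapsto\lambda(x)\gamma_D^{-1}$ is a $B_{3\rho}$-labelling of $V$ with values in $B_{3C_0\rho}$. By Lemma \ref{covers}(ii) we can take $n=(k+1)(\am+1)$ and $C=3C_0$.
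\end{proof}

Next we choose the boundary. Give $[0,1]^n$ the supremum metric, and put $J=\{t\in[0,1]^n:\max_it_i=1\}$. We use Bing's theorem \cite{Bing} that two disjoint continua in a cube can be separated by a closed set all of whose subcontinua are indecomposable. Such a set contains no arc. The principle that sets without rectifiable curves carry many almost flat Lipschitz functions is known in metric geometry \cite{Bate,AGPP}.

\begin{lemma}\label{crooked}
For every $n\geq1$ and $\eta>0$ there are $\delta>0$, an open set $\Omega\subset J$, and continuous functions $c_1,\ldots,c_n:\Omega\to[0,1]$ and $w,p_1,\ldots,p_n:J\to[0,1]$ such that:
\begin{description}
\item[(i)] $c_i=0$ where $t_i=0$ and $c_i=1$ where $t_i=1$. If $t,t'\in\Omega$ and $\|t-t'\|\leq\delta$, then $|c_i(t)-c_i(t')|\leq\eta\|t-t'\|$.
\item[(ii)] $\sum_ip_i=1$, and $p_i=0$ where $t_i=0$.
\item[(iii)] $w=1$ off $\Omega$, and wherever $w>0$ some $p_i$ equals $1$.
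\end{description}
\end{lemma}

\begin{proof}
For each $i$, Bing's theorem gives a partition $[0,1]^n=G_i\sqcup Z_i\sqcup H_i$, where $G_i\supset\{t_i=1\}$ and $H_i\supset\{t_i=0\}$ are open and $Z_i$ contains no arc. The compact set $Z=\bigcup_iZ_i$ contains no arc either, since an arc covered by finitely many closed sets has a subarc in one of them.

For some $\delta>0$, no path of length at most $1/\eta$ in $N_{4\delta}(Z)$ joins two opposite faces. Otherwise the Arzel\`a--Ascoli theorem would give a non-constant path in $Z$, whose image would contain an arc. Put $\Omega=J\cap N_{3\delta}(Z)$. Let $\ell_i(t)\in[0,\infty]$ be the infimum of the lengths of paths in $N_{4\delta}(Z)$ from $t$ to the face $\{t_i=0\}$, and let $c_i=\min(1,\eta\ell_i)$. Two points of $\Omega$ at distance at most $\delta$ are joined by a segment in $N_{4\delta}(Z)$, so (i) holds.

Every point of $J$ lies in some $G_i$. Hence the compact set $J\setminus N_\delta(Z)$ is partitioned into its intersections $K_i$ with the open sets $G_i\cap H_1\cap\cdots\cap H_{i-1}$. Each $K_i$ is therefore compact, and $t_i>0$ on $K_i$. The sets $\{t\in J:t_i>0\}\setminus\bigcup_{l\neq i}K_l$ form an open cover of $J$. A subordinate partition of unity $(p_i)$ satisfies (ii), and $p_i=1$ on $K_i$. Finally, let $w$ be a continuous function which is $0$ within distance $\delta$ of $Z$ and $1$ at distance at least $2\delta$.
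\end{proof}

The point of the following statement is that $R$ is chosen before $r$ and $\epsilon$.

\begin{proposition}\label{wall}
Let $\Gamma$ be combable and let $n,C\geq1$ be integers. There is $R$ such that, for all $r\geq1$ and $\epsilon>0$, there is an integer $\rho\geq r$ with the following property. Let $V_1,\ldots,V_n$ be a cover of $X$ by open $B_{3\rho}$-labelled sets with labels in $B_{C\rho}$, and put $U_i=B_\rho V_i$. Then there are an open set $O\subset X$ and continuous maps $\mu:O\to P_R$ and $w,p_1,\ldots,p_n:X\to[0,1]$ such that:
\begin{description}
\item[(i)] $\mu$ is $(B_r,\epsilon)$-equivariant, and $w$ and the $p_i$ change by at most $\epsilon$ along a $B_r$-step.
\item[(ii)] $\sum_ip_i=1$, and $p_i=0$ off $U_i$.
\item[(iii)] $w=1$ off $O$, and wherever $w>0$ some $p_i$ equals $1$.
\end{description}
\end{proposition}

\begin{proof}
Let $L$ be the constant of the combing, and put
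\[
R=1+L+\cdots+L^{n-1},\qquad M=(3L)^n(C+1).
\]
Given $r$ and $\epsilon$, apply Lemma \ref{crooked} with $\eta=\epsilon/(2nMr)$. Choose $\rho\geq r$ so that $r/\rho\leq\delta$, and so that the functions $w,p_i$ on $J$ change by at most $\epsilon$ over distances at most $r/\rho$. Put $T=M\rho$.

By Lemma \ref{enlarge}(i), $U_i$ has a $B_\rho$-labelling $\lambda_i$ with $|\lambda_i|\leq(C+1)\rho$. Apply Lemma \ref{enlarge}(ii), with $F=B_1$ and $m=\rho$, to a closed shrinking of $(V_i)$. We get a continuous map $u=(u_1,\ldots,u_n):X\to J$ such that $u_i=0$ off $U_i$ and $\|u(\gamma x)-u(x)\|\leq|\gamma|/\rho$. Let $O=u^{-1}(\Omega)$, and pull $w$ and the $p_i$ back along $u$. It remains only to construct $\mu$.

Call $m\in\{0,\ldots,T\}^n$ \emph{admissible at $x$} if $m_i=0$ for each $i$ with $x\notin U_i$. For such $m$ we define a coarse barycenter $b(x,m)=b_n$ by combing towards the labels one after another. Start from $b_0=e$. If $m_i=0$, let $b_i=b_{i-1}$, and otherwise let
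\begin{equation}\label{step}
b_i=\lambda_i(x)\,\sigma_{\lambda_i(x)^{-1}b_{i-1}}(T-m_i).
\end{equation}
Since $|\sigma_\gamma(t)|\leq L|\gamma|$, induction gives $|b_i|\leq(3L)^i(C+1)\rho$. Hence $L|\lambda_i(x)^{-1}b_{i-1}|\leq T$ whenever $x\in U_i$, and for such $x$ formula \eqref{step} is also valid when $m_i=0$. We record three properties.
\begin{description}
\item[(a)] For fixed $m$, the set of points at which $m$ is admissible is open, and $b(\cdot,m)$ is locally constant on it.
\item[(b)] If $m,m'$ are admissible at $x$ and $\max_i|m_i-m_i'|\leq1$, then $d(b(x,m),b(x,m'))\leq R$. Indeed, $d(b_i,b_i')\leq L\,d(b_{i-1},b_{i-1}')+1$. This follows from \eqref{step} if $x\in U_i$, and is trivial otherwise.
\item[(c)] If $|\gamma|\leq\rho$, $m$ is admissible at both $x$ and $\gamma x$, and $m_j=T$ for some $j$, then $b(\gamma x,m)=\gamma b(x,m)$. Indeed, whatever came before, step $j$ produces $\lambda_j(x)$ at $x$ and $\gamma\lambda_j(x)$ at $\gamma x$. At each later step with $m_i\neq0$ we have $\lambda_i(\gamma x)=\gamma\lambda_i(x)$, and \eqref{step} commutes with left translation.
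\end{description}

For $y\in[0,T]$, let $\beta_y$ be the probability measure on $\{0,\ldots,T\}$ with $\beta_y(l)=\max(0,1-|y-l|)$. Note that $\|\beta_y-\beta_{y'}\|\leq2|y-y'|$. For $x\in O$, put
\[
\nu_x=\beta_{Tc_1(u(x))}\otimes\cdots\otimes\beta_{Tc_n(u(x))},\qquad\mu(x)=\sum_m\nu_x(m)\,\delta_{b(x,m)}.
\]
By Lemma \ref{crooked}(i), every atom of $\nu_x$ is admissible at $x$ and has a coordinate equal to $T$. Any two atoms differ by at most $1$ in each coordinate. So $\mu$ is continuous by (a), and takes values in $P_R$ by (b).

Finally, let $\gamma\in B_r$ and $x,\gamma x\in O$. Property (c) applies to every common atom of $\nu_x$ and $\nu_{\gamma x}$. Since $\|u(\gamma x)-u(x)\|\leq r/\rho\leq\delta$, we obtain
\[
\|\mu(\gamma x)-\gamma\mu(x)\|\leq\|\nu_{\gamma x}-\nu_x\|\leq2nT\eta\,\frac r\rho=\epsilon.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $\Gamma$ be a torsion-free combable group of finite Assouad--Nagata dimension, acting freely on a compact metric space $X$. If $\dad(\Gamma\acts X)<\infty$, then
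\[
\am(\Gamma\acts X)\leq\gd\Gamma+1.
\]
\end{theorem}

\begin{proof}
Assume $g=\gd\Gamma$ is finite, so that $\am(\Gamma\acts X)<\infty$ by Lemma \ref{base}. Take $n,C$ from Lemma \ref{short}, then $R$ from Proposition \ref{wall}, and then $\pi:P_R\to\Delta_g(\Gamma)$ from Notation \ref{rips}. Let $\omega$ be a modulus of continuity for $\pi$. Given $r$ and $\epsilon$, take $\rho$ from the proposition and apply it to the cover which Lemma \ref{short} provides. With $\lambda_i$ the labelling of $U_i$, define
\begin{equation}\label{formula}
\varphi=(1-w)\,\pi\circ\mu+w\sum_ip_i\delta_{\lambda_i},
\end{equation}
where the first term is zero off $O$. This is a continuous family of probability measures. The first term has at most $g+1$ atoms, and the second has at most one by (iii). So $\varphi$ maps $X$ to $\Delta_{g+1}(\Gamma)$.

The first term is $(B_r,\epsilon+\omega(\epsilon))$-equivariant. For a step with both ends in $O$ this follows from (i), and for any other step $1-w$ vanishes at one end and is at most $\epsilon$ at the other. The second term is $(B_r,(n+1)\epsilon)$-equivariant by \eqref{defect}. As $n$ and $\omega$ do not depend on $r$ or $\epsilon$, the theorem follows.
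\end{proof}

\begin{corollary}\label{rigid}
Let $\Gamma$ be a combable group of type $\mathrm F$ and finite Assouad--Nagata dimension, with $\gd\Gamma=\cd\Gamma$. For every free action on a compact metric space,
\[
\am(\Gamma\acts X)\in\{\asdim\Gamma,\ \asdim\Gamma+1,\ \infty\}.
\]
If $\Gamma$ contains $\Z^{\cd\Gamma}$, as every right-angled Artin group does, and $X$ is connected, then $\am(\Gamma\acts X)$ is $\cd\Gamma+1$ or $\infty$.
\end{corollary}

\begin{proof}
Groups of type $\mathrm F$ satisfy $\cd\Gamma\leq\asdim\Gamma$ \cite{Dra}, so the first claim follows from \eqref{chain} and Theorem \ref{main}. For the second, also apply Proposition \ref{lower} to the subgroup $\Z^{\cd\Gamma}$.
\end{proof}

For free abelian groups we can say much more about which value occurs. The hypothesis on the $\dad$ below is automatic when $X$ is finite-dimensional, and then $\dad(\Z^k\acts X)=k$ \cite{SWZ,Pil}.

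\begin{corollary}\label{abelian}
Let $\Z^k$, $k\geq1$, act freely on a compact metric space $X$ with finite $\dad$. Then $\am(\Z^k\acts X)\in\{k,k+1\}$.
\begin{description}
\item[(i)] If some connected component of $X$ has a finite orbit, the value is $k+1$.
\item[(ii)] If all components have the same stabilizer, and it has infinite index, the value is $k$.
\end{description}
One of these cases applies whenever $k=1$ or the action is minimal. A minimal action has $\am=k+1$ exactly when $X$ has finitely many components.
\end{corollary}

\begin{proof}
The first claim follows from Proposition \ref{lower} and Theorem \ref{main}. For (i), apply Proposition \ref{lower} to the component and its stabilizer, which is isomorphic to $\Z^k$.

For (ii), let $H$ be the common stabilizer and let $\Lambda/H$ be the torsion subgroup of $\Z^k/H$. Write $\Z^k=\Lambda\oplus Q$, where $\Lambda$ has rank $j$ and $Q$ has rank $q=k-j\geq1$. Let $Y$ be the quotient of the space of components of $X$ by the finite group $\Lambda/H$. It is a zero-dimensional compact metrizable factor of $X$ on which $\Lambda$ acts trivially and $Q$ acts freely. By \eqref{chain} and \cite{Pil}, $\am(Q\acts Y)=q$.

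We repeat the proof of Theorem \ref{main} with two changes. First, we intersect the cover from Lemma \ref{short} with the pullback of a cover of $Y$ by $q+1$ open sets which are labelled for the image of $B_{3\rho}$ in $Q$. This multiplies $n$ by $q+1$, independently of $\rho$. By Lemma \ref{enlarge}(i), each $U_i$ now also carries a $Q$-valued label $\kappa_i$, and at any one point the $\kappa_i$ take at most $q+1$ different values. Second, we let $\Z^k$ act on a triangulation of $\mathbb R^j$ through $\Lambda$, and so obtain an equivariant, uniformly continuous map $\pi:P_R\to\Delta_j(\Lambda)$.

Let $\alpha$ be given by \eqref{formula}, using this $\pi$ and the $\Lambda$-coordinates of the $\lambda_i$. Let $\beta=\sum_ip_i\delta_{\kappa_i}$. These are continuous families of probability measures on $\Lambda$ and $Q$, as nearly equivariant as we wish. Where $w=0$, they have at most $j+1$ and $q+1$ atoms respectively. Where $w>0$, they have at most $j+2$ and $1$.

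Give $\Lambda$ and $Q$ translation-invariant linear orders. A finitely supported probability measure on either group is the image of Lebesgue measure under a non-decreasing step function on $(0,1)$. Let $\alpha\bowtie\beta$ be the image of Lebesgue measure under the pair of step functions belonging to $\alpha$ and $\beta$. This operation is equivariant. The two functions have together at most $\max(j+q,j+1)=k$ jumps, so $\alpha\bowtie\beta\in\Delta_k(\Z^k)$. If $\alpha$ and $\alpha'$ have at most $k+1$ atoms each, comparing their distribution functions at these atoms shows that their step functions differ on a set of measure at most $2(k+1)\|\alpha-\alpha'\|$. The same holds for $\beta$, and hence
\[
\|\alpha\bowtie\beta-\alpha'\bowtie\beta'\|\leq4(k+1)\big(\|\alpha-\alpha'\|+\|\beta-\beta'\|\big).
\]
So the maps $x\mapsto\alpha(x)\bowtie\beta(x)$ witness $\am\leq k$.

If $k=1$ and (i) does not apply, all stabilizers of components are trivial. If the action is minimal, so is the action on the space of components. The fixed set of each group element there is closed and invariant, so all stabilizers coincide. Their index is finite exactly when that space is finite.
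\end{proof}

For example, let $\Z^k$ act on $\mathbb R/\Z$ by rotations through $\alpha_1,\ldots,\alpha_k$, where $1,\alpha_1,\ldots,\alpha_k$ are rationally independent. Then $\dad=k$ and $\am=k+1$. So Theorem \ref{main} is sharp in every dimension, and Theorem \ref{general} is sharp for $\Z$.

\begin{corollary}\label{nilpotent}
Let $\Gamma$ be a finitely generated torsion-free nilpotent group of Hirsch length $h\geq1$, acting freely on a finite-dimensional compact metric space $X$. Then $h\leq\am(\Gamma\acts X)\leq2h$, and the first inequality is strict if $X$ is connected.
\end{corollary}

\begin{proof}
The group is amenable and is the fundamental group of a closed aspherical $h$-manifold, and $\dad(\Gamma\acts X)=\asdim\Gamma=h$ by \cite{Pil}. Apply Proposition \ref{lower} and Theorem \ref{general}.
\end{proof}

Our last consequence concerns towers. An open tower is a pair $(V,D)$, with $V\subset X$ open and $D\subset\Gamma$ finite, such that the sets $tV$, $t\in D$, are disjoint. One has $\tow\leq n$ if for every $F\in\Pfs$ there are $n+1$ families of open towers such that the sets $DV$ in each family are disjoint, and every $x\in X$ lies in a level $tV$ with $Ft\subset D$ \cite{Kerr}.

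\begin{corollary}\label{tower}
We have $\tow+1\leq(\asdim\Gamma+1)(\dad+\gd\Gamma+1)$. In particular, if $\gd\Gamma<\infty$, then $\dad$, $\am$ and $\tow$ are all finite or all infinite, with no assumption on $\dim X$.
\end{corollary}

\begin{proof}
By Theorem \ref{general} and \eqref{chain}, it is enough to show $\tow+1\leq(\asdim\Gamma+1)(\am+1)$ when the right side is finite. Given $F$, cover $\Gamma$ by $\asdim\Gamma+1$ families of disjoint sets $D$, such that every $Ft$ lies in some $D$ and all the sets $DD^{-1}$ lie in a single $S\in\Pfs$. Take $\am+1$ open sets $U_l$ with $S$-labellings $\lambda_l$ such that every $Sx$ lies in one of them. Put
\[
V_{l,D}=\{y\in X: ty\in U_l\text{ and }\lambda_l(ty)=t\text{ for all }t\in D\}.
\]
For fixed $l$, and $D$ ranging over one family, the pairs $(V_{l,D},D)$ are disjoint open towers, because $\lambda_l$ distinguishes their levels. Given $x$, choose $l$ with $Sx\subset U_l$, put $t=\lambda_l(x)$, and choose $D\supset Ft$. Then $x\in tV_{l,D}$.
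\end{proof}

\begin{remark}
We do not know whether the bound $\gd\Gamma+1$ holds for all groups of type $\mathrm F$. Non-abelian torsion-free nilpotent groups are not covered by Theorem \ref{main}, and for them we have only Corollary \ref{nilpotent}. We also make no claim that Corollary \ref{tower} is sharp.
\end{remark}

\end{document}
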